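\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}[1]{\bar{\mathcal{V}}_{T}^{#1}}
\newcommand{\Vloc}{\mathcal{V}_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fractional backward equations and variational inequalities:\\
a short proof by Hermite expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Maticiuc and Nie on the problem
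\[
\left\{
\begin{array}{l}
-dY(t)+\partial\varphi(Y(t))dt\ni f(t,\eta(t),Y(t),Z(t))dt-Z(t)\delta B^{H}(t),\\
Y(T)=g(\eta(T)),
\end{array}
\right.
\]
and on the backward equation obtained by taking $\varphi=0$. Here $B^H$ is a
fractional Brownian motion with $H>1/2$, $\eta$ is a Wiener integral of $B^H$,
and $\varphi$ is convex. Expansion in the Hermite polynomials of $\eta(t)$
reduces the linear equation to the scalar equations $y_n'=-G_n$. The duality that
defines the stochastic integral and the energy identity both become the product
rule. The nonlinear problems are then solved by strong convergence in a single
Hilbert space. We use no It\^o formula, no quasi-conditional expectation, and no
existence theory for parabolic equations or Brownian backward equations. The data
need not be smooth, and uniqueness holds among all locally square integrable
functions of $(t,\eta(t))$.
\end{abstract}

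\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) goes
back to Pardoux and Peng \cite{PP}. Pardoux and R\u{a}\c{s}canu \cite{PR} added
the subdifferential of a convex function to the equation, and solved the resulting
backward stochastic variational inequality (BSVI) by penalization. Both works rest
on the martingale representation theorem for Brownian motion.

A fractional Brownian motion $B^H$ with $H\neq1/2$ is not a semimartingale, so
other tools are needed. Linear fractional BSDEs were treated by Biagini, Hu,
{\O}ksendal and Sulem \cite{BHOS} and by Bender \cite{B05}, and nonlinear ones by
Hu and Peng \cite{HP}. For $H>1/2$ and
$\eta(t)=\eta(0)+\int_0^t\sigma(s)\delta B^H(s)$, Maticiuc and Nie \cite{MN}
studied the BSDE
\begin{equation}\label{bsde}
Y(t)=\xi+\int_t^Tf(s,\eta(s),Y(s),Z(s))ds-\int_t^TZ(s)\delta B^H(s),
\end{equation}
with $\xi=g(\eta(T))$ and the divergence integral, and the BSVI
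\begin{equation}\label{bsvi}
\left\{
\begin{array}{l}
\displaystyle Y(t)+\int_t^TU(s)ds=\xi+\int_t^Tf(s,\eta(s),Y(s),Z(s))ds
-\int_t^TZ(s)\delta B^H(s),\medskip\\
U(t)\in\partial\varphi(Y(t)).
\end{array}
\right.
\end{equation}
They proved that \eqref{bsde} has a solution, that it is unique in a class
$\mathcal S_f$ defined by two integral identities, and that \eqref{bsvi} has a
solution. Their argument uses It\^o formulas for divergence integrals, the
quasi-conditional expectation and the fractional Clark formula. These tools are
applied to smooth processes, so the estimates for \eqref{bsvi} have to be carried
through Picard iteration, mollification and penalization in turn.

Other approaches to \eqref{bsde} are known. Hu, Ocone and Song \cite{HOS} go
through a parabolic equation. Bender \cite{B14} uses the $S$-transform and a time
change to transfer Gaussian BSDEs to Brownian ones; see also Fan and Wu \cite{FW}.
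The transfer is short, but it presupposes the Brownian theory and the Markov
representation of its solutions. For \eqref{bsde} the time change also produces
Lipschitz constants that are unbounded near $0$. Existence and uniqueness for BSVIs
driven by a multidimensional fractional Brownian motion were studied by Borkowski
and Ja\'nczak-Borkowska \cite{BJ}.

We prove the three results of \cite{MN} directly. Let $e_n(t)$ be the $n$th Wick
power of $\eta(t)-\eta(0)$. If $\xi=\sum\xi_ne_n(T)$ and the generator is a given
process $G=\sum G_ne_n$, then the solution is
\[
Y=\sum_{n\ge0}y_ne_n,\qquad Z=\sigma\sum_{n\ge1}ny_ne_{n-1},\qquad
y_n(t)=\xi_n+\int_t^TG_n(s)ds.
\]
This can be checked from the definition of the divergence for square integrable
data, so no smoothing is needed. Both nonlinear problems then become equations for
the single unknown $G$. The BSDE is a contraction. For the BSVI, monotonicity shows
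that the penalty terms converge strongly, which removes the need for weak
compactness and for any passage to the limit in stochastic integrals. Along the way
we drop the smoothness assumptions on $f$ and $g$, obtain uniqueness without the
restriction to $\mathcal S_f$, and get a better bound on $Z$ in \eqref{bsvi}.

Several ingredients are borrowed. Testing against Wick powers is Bender's
$S$-transform computation \cite{B05,B14}, carried out one chaos at a time.
Exponential weights are standard for BSDEs \cite{EPQ}. The weight $t^{2H-1}$ comes
from \cite{MN}, and the penalization and the use of a convexity inequality come
from \cite{PR,MN}. The strong convergence argument is a Hilbert space lemma of
Crandall and Pazy \cite{CP}. All these steps are proved below. We quote only
textbook facts on Hermite polynomials, the divergence operator and convex functions
on the line.

Section 2 fixes the notation of Malliavin calculus. Section 3 states the
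assumptions and solves the linear equation. Sections 4 and 5 treat \eqref{bsde} and
\eqref{bsvi}. The Appendix, which those sections do not use, verifies that the
solution of \eqref{bsde} lies in $\mathcal S_f$.

\section{Preliminaries: Wick powers and the divergence}

Fix $T>0$ and $H\in(1/2,1)$, and put $\phi(x)=H(2H-1)|x|^{2H-2}$. Let $\HH$ be the
completion of the step functions on $[0,T]$ for
\[
\langle h,k\rangle=\int_0^T\!\!\int_0^T\phi(r-s)h(r)k(s)\,dr\,ds.
\]
The Wiener integral $h\mapsto B^H(h)$ is an isometry from $\HH$ into $L^2(P)$. We
write $\|\cdot\|_2$ for the norm of $L^2(P)$. A function $h$ for which
$\iint\phi(r-s)|h(r)h(s)|\,dr\,ds$ is finite belongs to $\HH$, and the formula above
remains valid for such functions. Since
$2|h(r)h(s)|\le(s/r)^Hh(s)^2+(r/s)^Hh(r)^2$, we have
\begin{equation}\label{embed}
\int_0^T\!\!\int_0^T\phi(r-s)|h(r)h(s)|\,dr\,ds\le C_H\int_0^Ts^{2H-1}h(s)^2ds,
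\end{equation}
where $C_H=\int_0^\infty\phi(\theta-1)\theta^{-H}d\theta<\infty$. In particular
$L^2(0,T)$ embeds continuously in $\HH$.

Let $\mathcal P_T$ be the space of polynomials in the variables $B^H(h)$,
$h\in\HH$. The derivative $D$ is defined on $\mathcal P_T$ by $DB^H(h)=h$ and the
chain rule. For $u\in L^2(\Omega;\HH)$ and $\zeta\in L^2(P)$, both measurable with
respect to $B^H$, one says that $u\in\mathrm{Dom}(\delta)$ and $\delta(u)=\zeta$ if
\begin{equation}\label{dual}
\E[\zeta F]=\E\langle DF,u\rangle\qquad\text{for all }F\in\mathcal P_T.
\end{equation}
The operator $\delta$ is closed, and $\int_t^Tu(s)\delta B^H(s)$ means
$\delta(u\one_{[t,T]})$.

Let $\He_n$ be the monic Hermite polynomials, so that $x\He_n'-\He_n''=n\He_n$. The
Wick powers are $W_n(h)=\|h\|_\HH^n\,\He_n(B^H(h)/\|h\|_\HH)$, with $W_n(0)=0^n$.
They satisfy (see \cite[Chapter 1]{N})
\begin{equation}\label{wick}
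\E[W_n(h)W_j(k)]=\one_{\{n=j\}}\,n!\,\langle h,k\rangle^n,\qquad
DW_n(h)=nW_{n-1}(h)\,h.
\end{equation}
For $h\ne0$, the $W_n(h)$, $n\ge0$, form an orthogonal basis of the square
integrable functions of $B^H(h)$. By polarization the Wick powers span
$\mathcal P_T$. By \eqref{wick}, both sides of \eqref{dual} with $F=W_n(h)$ are
continuous in $h$. Hence \emph{it suffices to check \eqref{dual} for $F=W_n(h)$
with $n\ge0$ and $h$ a step function.}

\section{Assumptions and the linear equation}

\subsection{Assumptions}

Let $\eta(t)=\eta(0)+B^H(\sigma\one_{[0,t]})$. Throughout we assume:
\begin{itemize}
\item[$(H_1)$] $\eta(0)$ is a real number.
\item[$(H_2)$] $\sigma:[0,T]\to\R$ is continuous and has no zeros.
\item[$(H_3)$] $f:[0,T]\times\R^3\to\R$ is Borel,
$\int_0^Tt^{2H-1}\E f(t,\eta(t),0,0)^2dt<\infty$, and
\[
|f(t,x,y_1,z_1)-f(t,x,y_2,z_2)|\le L(|y_1-y_2|+|z_1-z_2|).
\]
\item[$(H_4)$] $\xi=g(\eta(T))$, where $g$ is Borel and $\E\xi^2<\infty$.
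\end{itemize}
The assumptions of \cite{MN}, where $f$ and $g$ are also differentiable and of
polynomial growth, imply these. Put
\[
\tau(t)=t^{2H-1},\qquad \hat\sigma(t)=\int_0^t\phi(t-r)\sigma(r)dr,\qquad
v(t)=\operatorname{Var}\eta(t)=2\int_0^t\sigma\hat\sigma\,ds.
\]
Note that $1/\tau$ is integrable on $(0,T)$. Since $\sigma$ has constant sign,
\begin{equation}\label{a}
a(t):=\frac{v'(t)}{\sigma(t)^2}=\frac{2\hat\sigma(t)}{\sigma(t)}\ge\kappa\tau(t),
\qquad \kappa:=2H\,\frac{\min|\sigma|}{\max|\sigma|}.
\end{equation}

For $\alpha\ge1/2$, let $\V\alpha$ be the Hilbert space of processes
$X(t)=x(t,\eta(t))$, with $x$ Borel, such that
\[
\int_0^Tt^{2\alpha-1}\E X(t)^2dt<\infty .
\]
Processes that agree $dt\otimes dP$-a.e.\ are identified. In \cite{MN} this space is
defined as the completion of the set $\mathcal V_T$ of such processes with
$x\in C^{1,3}_{pol}$ and $\partial_tx\in C^{0,1}_{pol}$, where the subscript means
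that the function and its derivatives grow polynomially. The two definitions agree,
because $C_c^\infty((0,T)\times\R)$ is dense in the $L^2$ space of the measure
$t^{2\alpha-1}P(\eta(t)\in dx)\,dt$. All these spaces are contained in
\[
\Vloc=\Big\{X(t)=x(t,\eta(t)):\ \int_t^T\E X(s)^2ds<\infty\text{ for every }t>0\Big\}.
\]

Finally, put
\[
e_n(t)=W_n(\sigma\one_{[0,t]}),\qquad q_n(t)=\E e_n(t)^2=n!\,v(t)^n .
\]
Then $\xi=\sum\xi_ne_n(T)$. Every $X\in\Vloc$ has an expansion
$X(t)=\sum X_n(t)e_n(t)$ for a.e.\ $t$, with $\E X(t)^2=\sum q_n(t)X_n(t)^2$ and
with deterministic coefficients $X_n\in L^2_{\rm loc}((0,T])$.

\subsection{The linear equation}

\begin{proposition}\label{linear}
For every $G\in\Vloc$, the equation
\begin{equation}\label{lin}
Y(t)=\xi+\int_t^TG(s)ds-\int_t^TZ(s)\delta B^H(s)\quad\text{a.s.},\qquad t\in(0,T],
\end{equation}
has a unique solution $(Y,Z)\in\Vloc\times\Vloc$, namely
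\begin{equation}\label{series}
Y=\sum_{n\ge0}y_ne_n,\qquad Z=\sigma\sum_{n\ge1}ny_ne_{n-1},\qquad
y_n(t)=\xi_n+\int_t^TG_n(s)ds.
\end{equation}
For every $t\in(0,T]$,
\begin{gather}
\|Y(t)\|_2\le\|\xi\|_2+\int_t^T\|G(s)\|_2ds,\label{sup}\\
\E Y(t)^2+\int_t^Ta\,\E Z^2ds=\E\xi^2+2\int_t^T\E[YG]\,ds.\label{energy}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: convergence of the series.} Fix $t>0$. Since $q_n$ is
nondecreasing,
\[
\sup_{[t,T]}\sqrt{q_n}\,|y_n|\le b_n:=\sqrt{q_n(T)}\,|\xi_n|+\int_t^T\sqrt{q_n}\,|G_n|\,ds .
\]
By Minkowski's inequality, $(\sum b_n^2)^{1/2}$ is at most the right side of
\eqref{sup}. So the series for $Y$ converges in $L^2(P)$, uniformly on $[t,T]$, and
\eqref{sup} holds. The sum is $L^2(P)$-continuous on $(0,T]$, and we take a jointly
measurable version of it. Next,
\[
(q_ny_n^2)'=q_n'y_n^2-2q_ny_nG_n,\qquad\text{and}\qquad
q_n'=a\sigma^2n^2q_{n-1}\ \text{ for }n\ge1 .
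\]
Integrating over $[t,T]$ and summing in $n$ shows that the series for $Z$ converges
in $L^2([t,T]\times\Omega)$ and that \eqref{energy} holds.

\smallskip
\textbf{Step 2: the equation in coefficients.} Consider any $Y,Z\in\Vloc$, written
as $Y=\sum y_ne_n$ and $Z=\sigma\sum nz_ne_{n-1}$. For a step function $h$, put
\[
\tilde h(s)=\int_0^T\phi(s-r)h(r)dr,\qquad
m(t)=\langle\sigma\one_{[0,t]},h\rangle=\int_0^t\sigma\tilde h\,ds .
\]
By \eqref{wick}, $\E[e_j(s)W_n(h)]=\one_{\{j=n\}}n!\,m(s)^n$. Therefore
\[
\E\langle DW_n(h),Z\one_{[t,T]}\rangle
=n\int_t^T\E[W_{n-1}(h)Z(s)]\,\tilde h(s)ds=n!\int_t^Tz_n\,(m^n)'ds,
\]
which is read as $0$ for $n=0$. Let $t>0$ be a time at which the expansion of $Y(t)$
holds. By Section 2, $Z\one_{[t,T]}$ lies in $\mathrm{Dom}(\delta)$ and \eqref{lin}
holds at $t$ if and only if, for all $n$ and $h$,
\begin{equation}\label{coef}
y_n(t)m(t)^n=\xi_nm(T)^n+\int_t^TG_nm^nds-\int_t^Tz_n\,(m^n)'ds .
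\end{equation}
For the pair \eqref{series} we have $z_n=y_n$ and $y_n'=-G_n$, and \eqref{coef} is
the product rule for $y_nm^n$. This proves existence.

\smallskip
\textbf{Step 3: uniqueness.} The difference of two solutions satisfies \eqref{coef}
with $\xi=0$ and $G=0$, for a.e.\ $t$. Fix $n\ge1$ and take $h=\one_{[0,r]}$ with
$0<r\le T$. The functions $\tilde h$ and $m$ become
\[
k_r(t)=H\big(t^{2H-1}+\operatorname{sgn}(r-t)|r-t|^{2H-1}\big)>0,\qquad
m_r(t)=\int_0^r\!\!\int_0^t\phi(s-\theta)\sigma(s)\,ds\,d\theta\neq0 .
\]
Taking $r=T$ shows that $y_n$ has a version that is locally absolutely continuous on
$(0,T]$ and vanishes at $T$. For this version \eqref{coef} holds at every $t>0$, and
differentiation gives
\[
y_n'(t)\,m_r(t)+n\big(y_n(t)-z_n(t)\big)\sigma(t)\,k_r(t)=0 .
\]
For a.e.\ $t$ this holds for all rational $r$, and hence for all $r$ by continuity.
As a function of $r$, $m_r(t)$ is Lipschitz, whereas $k_r(t)$ is not Lipschitz near
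$r=t$. So $y_n(t)=z_n(t)$, and then $y_n'(t)=0$. Thus $z_n=y_n=0$ for all $n\ge1$.
Hence $Z=0$, and \eqref{lin} gives $Y(t)=0$ a.s.\ for every $t>0$.
\end{proof}

Step 3 takes the place of \cite[Lemma 4.2]{HP}, which concerns smooth integrands.

\subsection{Two weighted inequalities}

\begin{lemma}\label{weighted}
Let $G\in\V H$, and let $(Y,Z)$ solve \eqref{lin}. Then $\sup_t\|Y(t)\|_2<\infty$
and $Z\in\V H$. Moreover, let $\rho\ge0$ be nondecreasing and absolutely continuous
on $[0,T]$.
\begin{itemize}
\item[(i)] If $\xi=0$, then
$\displaystyle\int_0^T\big(\rho'\,\E Y^2+\kappa\rho\tau\,\E Z^2\big)ds
\le2\int_0^T\rho\,\E[YG]\,ds$.
\item[(ii)] If $\psi\ge0$ is convex and has a Lipschitz derivative, then
$\displaystyle-\int_0^T\rho\,\E[\psi'(Y)G]\,ds\le\rho(T)\,\E\psi(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $1/\tau$ is integrable, the Cauchy--Schwarz inequality gives
$\int_0^T\|G\|_2ds<\infty$. The first assertions now follow from \eqref{sup},
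\eqref{energy} and \eqref{a}. By \eqref{energy},
\[
(\rho\,\E Y^2)'=\rho'\,\E Y^2+\rho a\,\E Z^2-2\rho\,\E[YG].
\]
For (i), integrate over $[t,T]$, discard $\rho(t)\E Y(t)^2\ge0$, use \eqref{a}, and
let $t\to0$.

For (ii), suppose first that the expansions of $\xi$ and $G$ are finite. Let $N$ be
a standard normal variable, and put
\[
u(s,x)=\sum v(s)^{n/2}y_n(s)\He_n(x),\qquad
\gamma(s,x)=\sum v(s)^{n/2}G_n(s)\He_n(x).
\]
Then $(Y(s),G(s))$ has the law of $(u(s,N),\gamma(s,N))$, and
$\partial_su=\frac{v'}{2v}(xu_x-u_{xx})-\gamma$. The chain rule and a Gaussian
integration by parts give, for a.e.\ $s$,
\[
\frac{d}{ds}\E\psi(Y(s))+\E[\psi'(Y(s))G(s)]
=\frac{v'}{2v}\E\big[\psi'(u)(Nu_x-u_{xx})\big]
=\frac{v'}{2v}\E\big[(\psi'\circ u)_x\,u_x\big]\ge0,
\]
where $u$ and its derivatives are evaluated at $(s,N)$. The last sign holds because
$\psi'$ is nondecreasing. Since $\rho$, $\rho'$ and $\psi$ are nonnegative, it follows
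that
\[
-\int_t^T\rho\,\E[\psi'(Y)G]\,ds\le\rho(T)\,\E\psi(\xi),\qquad t>0 .
\]
For general data, apply this to the partial sums of $\xi$, $G$ and $Y$. They converge
in $L^2(P)$ and $L^2([t,T]\times\Omega)$, and $\psi'$ is Lipschitz, so the inequality
passes to the limit. Finally let $t\to0$.
\end{proof}

\section{The fractional BSDE}

We use the notion of solution of \cite{MN}.

\begin{definition}
A solution of \eqref{bsde} is a pair $(Y,Z)\in\V{1/2}\times\V H$ such that, for every
$t\in(0,T]$, $Z\one_{[t,T]}\in\mathrm{Dom}(\delta)$ and \eqref{bsde} holds a.s.
\end{definition}

\begin{theorem}\label{main1}
Under $(H_1)$--$(H_4)$, equation \eqref{bsde} has a solution, and this solution
satisfies $\sup_t\E Y(t)^2<\infty$. No other pair in $\Vloc\times\Vloc$ satisfies
\eqref{bsde} on $(0,T]$.
\end{theorem}

\subsection{Existence}

For $G\in\V H$, denote the solution of \eqref{lin} by $(Y[G],Z[G])$, and put
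\[
\Phi(G)(t)=f\big(t,\eta(t),Y[G](t),Z[G](t)\big).
\]
By Lemma \ref{weighted} and $(H_3)$, $\Phi$ maps $\V H$ into itself. For $\beta>0$,
let
\[
w(t)=\exp\Big(\beta\int_0^t\frac{ds}{\tau(s)}\Big),\qquad p=\tau w,\qquad
(X^1,X^2)_\beta=\int_0^Tp\,\E[X^1X^2]\,dt .
\]
The associated norm $|\cdot|_\beta$ is equivalent to the norm of $\V H$, because
$1\le w\le w(T)$. The weights $w$ and $p$ are absolutely continuous on $[0,T]$, with
$w'=\beta w/\tau$ and $p'\ge\beta p/\tau$.

\begin{lemma}\label{key}
There is a $\beta$, depending only on $L,\kappa,H,T$, with the following property.
For $G^1,G^2\in\V H$, let $\Delta G,\Delta Y,\Delta Z,\Delta\Phi$ be the differences
of the $G^i,Y[G^i],Z[G^i],\Phi(G^i)$. Then
\begin{gather}
|\Delta Y|_\beta\le|\Delta G|_\beta,\qquad
|\Delta\Phi|_\beta\le\tfrac13|\Delta G|_\beta,\label{contr}\\
(\Delta\Phi-\Delta G,\Delta Y)_\beta\le0.\label{mono}
\end{gather}
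\end{lemma}

\begin{proof}
The pair $(\Delta Y,\Delta Z)$ solves \eqref{lin} with data $0$ and $\Delta G$. Lemma
\ref{weighted}(i) with $\rho=w$ gives
\[
\beta\int_0^T\frac w\tau\,\E(\Delta Y)^2ds+\kappa|\Delta Z|_\beta^2
\le2\int_0^Tw\,\E[\Delta Y\Delta G]\,ds
\le\frac\beta2\int_0^T\frac w\tau\,\E(\Delta Y)^2ds+\frac2\beta|\Delta G|_\beta^2 .
\]
Since $w/\tau\ge p/\tau(T)^2$, we obtain
\[
|\Delta Y|_\beta\le\frac{2\tau(T)}{\beta}\,|\Delta G|_\beta,\qquad
|\Delta Z|_\beta\le\sqrt{\frac2{\kappa\beta}}\;|\Delta G|_\beta .
\]
As $|\Delta\Phi|\le L(|\Delta Y|+|\Delta Z|)$, this yields \eqref{contr} for large
$\beta$. If also $\beta\ge2L\tau(T)+L^2/\kappa$, then pointwise
\[
2\Delta\Phi\,\Delta Y\le\Big(2L+\frac{L^2}{\kappa\tau}\Big)(\Delta Y)^2
+\kappa\tau(\Delta Z)^2\le\frac\beta\tau(\Delta Y)^2+\kappa\tau(\Delta Z)^2 .
\]
Multiply by $p$ and integrate. By Lemma \ref{weighted}(i) with $\rho=p$, the integral
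of the right side is at most $2(\Delta G,\Delta Y)_\beta$. This is \eqref{mono}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main1}]
By \eqref{contr}, $\Phi$ has a fixed point $G\in\V H$. The pair $(Y[G],Z[G])$ solves
\eqref{bsde}, and Lemma \ref{weighted} gives the required bounds.
\end{proof}

\subsection{Uniqueness}

The next statement covers both problems. With $U^1=U^2=0$ it completes the proof of
Theorem \ref{main1}.

\begin{proposition}\label{unique}
Let $(Y^i,Z^i,U^i)\in\Vloc^3$, $i=1,2$, satisfy the integral equation in \eqref{bsvi}
on $(0,T]$. If $(Y^1-Y^2)(U^1-U^2)\ge0$ a.e., then the two triples coincide.
\end{proposition}

\begin{proof}
The differences solve \eqref{lin} with data $0$ and
$\Delta G=\Delta f-\Delta U\in\Vloc$, where $\Delta f$ is the difference of the
processes $f(\cdot,\eta,Y^i,Z^i)$. By Proposition \ref{linear}, for $t>0$,
\begin{align*}
\E(\Delta Y(t))^2+\int_t^Ta\,\E(\Delta Z)^2ds&\le2\int_t^T\E[\Delta Y\Delta f]\,ds\\
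&\le\int_t^T\Big(2L+\frac{L^2}a\Big)\E(\Delta Y)^2ds+\int_t^Ta\,\E(\Delta Z)^2ds .
\end{align*}
Gronwall's lemma gives $\Delta Y=0$. Then \eqref{series} gives $\Delta Z=0$ and
$\Delta G=0$, and so $\Delta U=0$.
\end{proof}

\section{The fractional variational inequality}

We now add the following assumption from \cite{MN}.
\begin{itemize}
\item[$(H_5)$] $\varphi:\R\to[0,+\infty]$ is convex and lower semicontinuous,
$\varphi(0)=0$, and $\E\varphi(\xi)<\infty$.
\end{itemize}
Recall that $u\in\partial\varphi(y)$ means $\varphi(y)+u(x-y)\le\varphi(x)$ for all
$x\in\R$. The graph of $\partial\varphi$ is monotone and closed in $\R^2$.

\begin{definition}
A solution of \eqref{bsvi} is a triple
$(Y,Z,U)\in\V H\times\V{2H-1/2}\times\V H$ such that $U\in\partial\varphi(Y)$ holds
$dt\otimes dP$-a.e.\ and, for every $t\in(0,T]$,
$Z\one_{[t,T]}\in\mathrm{Dom}(\delta)$ and the integral equation holds a.s.
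\end{definition}

\begin{theorem}\label{main2}
Under $(H_1)$--$(H_5)$, problem \eqref{bsvi} has a unique solution. Moreover,
$\sup_t\E Y(t)^2<\infty$, and $Z$ belongs to the smaller space $\V H$.
\end{theorem}

\subsection{Estimates for the penalized equation}

For $\eps>0$, let $\varphi_\eps(y)=\inf_x\{\varphi(x)+|x-y|^2/(2\eps)\}$. This
function is convex, its derivative is Lipschitz, and (see \cite[Chapter II]{Br})
\begin{equation}\label{yosida}
0\le\varphi_\eps\le\varphi,\qquad
\varphi_\eps'(y)\in\partial\varphi\big(y-\eps\varphi_\eps'(y)\big).
\end{equation}
The generator $f-\varphi_\eps'(y)$ satisfies $(H_3)$ with a larger Lipschitz constant.
Let $(Y^\eps,Z^\eps)$ be the corresponding solution given by Theorem \ref{main1}, and
define two elements of $\V H$ by
\[
U^\eps=\varphi_\eps'(Y^\eps),\qquad G^\eps=f(\cdot,\eta,Y^\eps,Z^\eps)-U^\eps .
\]
From now on, $\Phi$ and $\beta$ are those of Lemma \ref{key} for the original
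generator $f$, so they do not depend on $\eps$. By Proposition \ref{linear},
\begin{equation}\label{pen}
Y^\eps=Y[G^\eps],\qquad U^\eps=\Phi(G^\eps)-G^\eps .
\end{equation}

\begin{proposition}\label{cauchy}
The family $(U^\eps)$ is bounded in $\V H$, and converges there as $\eps\to0$.
\end{proposition}

\begin{proof}
Put $c=|\Phi(0)|_\beta$. By \eqref{contr} and \eqref{pen},
$|\Phi(G^\eps)|_\beta\le c+\frac13\big(|\Phi(G^\eps)|_\beta+|U^\eps|_\beta\big)$,
that is, $|\Phi(G^\eps)|_\beta\le\frac32c+\frac12|U^\eps|_\beta$. Lemma
\ref{weighted}(ii) with $\rho=p$ and $\psi=\varphi_\eps$ now gives
\[
|U^\eps|_\beta^2=(U^\eps,\Phi(G^\eps))_\beta-(U^\eps,G^\eps)_\beta
\le\tfrac32c\,|U^\eps|_\beta+\tfrac12|U^\eps|_\beta^2+p(T)\,\E\varphi(\xi).
\]
Hence $(U^\eps)$ is bounded.

For the convergence we argue as in \cite{CP}. Let $0<\lambda<\eps$. By \eqref{mono}
and \eqref{pen}, and then by \eqref{yosida} and the monotonicity of $\partial\varphi$,
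\[
(U^\eps-U^\lambda,\,Y^\eps-Y^\lambda)_\beta\le0\le
\big(U^\eps-U^\lambda,\,(Y^\eps-\eps U^\eps)-(Y^\lambda-\lambda U^\lambda)\big)_\beta .
\]
Subtracting, we get
\[
0\ge2(U^\eps-U^\lambda,\,\eps U^\eps-\lambda U^\lambda)_\beta
=(\eps+\lambda)|U^\eps-U^\lambda|_\beta^2
+(\eps-\lambda)\big(|U^\eps|_\beta^2-|U^\lambda|_\beta^2\big).
\]
It follows that
\[
|U^\eps-U^\lambda|_\beta^2\le|U^\lambda|_\beta^2-|U^\eps|_\beta^2 .
\]
So $|U^\eps|_\beta^2$ is nondecreasing as $\eps\downarrow0$. Being bounded, it
converges, and the same inequality shows that $(U^\eps)$ is Cauchy.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $U=\lim U^\eps$. By \eqref{contr} and \eqref{pen},
$|G^\eps-G^\lambda|_\beta\le\frac32|U^\eps-U^\lambda|_\beta$. So $G^\eps$ converges to
some $G\in\V H$, and $G=\Phi(G)-U$. Put $(Y,Z)=(Y[G],Z[G])$. Then \eqref{lin} is the
integral equation in \eqref{bsvi}, and Lemma \ref{weighted} gives
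$\sup_t\E Y(t)^2<\infty$ and $Z\in\V H\subset\V{2H-1/2}$.

By \eqref{contr}, $(Y^\eps-\eps U^\eps,U^\eps)$ converges to $(Y,U)$ in
$\V H\times\V H$, and hence $dt\otimes dP$-a.e.\ along a sequence. By \eqref{yosida}
these pairs take values in the graph of $\partial\varphi$, which is closed. Thus
$U\in\partial\varphi(Y)$ a.e. Uniqueness follows from Proposition \ref{unique} and the
monotonicity of $\partial\varphi$.
\end{proof}

\begin{remark}
Both equations also hold at $t=0$. In each case $G\in\V H$, so Step 1 of Proposition
\ref{linear} gives uniform convergence of the series for $Y$ on all of $(0,T]$. For
$n\ge1$, dominated convergence gives $\sqrt{q_n(t)}\,y_n(t)\to0$ as $t\to0$. Hence
$Y(t)$ tends in $L^2(P)$ to $Y(0):=\E\xi+\int_0^T\E G\,ds$. By \eqref{embed},
$Z\one_{[t,T]}\to Z$ in $L^2(\Omega;\HH)$. Since $\delta$ is closed, \eqref{lin} extends
to $t=0$.
\end{remark}

\section*{Appendix}

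The uniqueness theorem of \cite{MN} also asserts that the solution of \eqref{bsde}
belongs to $\mathcal S_f$. We verify this here. Write $G=f(\cdot,\eta,Y,Z)$ and
$\mathbb D_rF=\int_0^T\phi(r-\theta)D_\theta F\,d\theta$. The class $\mathcal S_f$ is
defined by two conditions. The first is \eqref{energy}. The second is that, for
$t\in(0,T]$,
\begin{equation}\label{sf}
\E[Y(t)X(t)]+\E\int_t^T\Big(\frac{\hat\sigma(s)}{\sigma(s)}u_s+\mathbb D_sX(s)\Big)Z(s)ds
=\E[\xi X(T)]+\E\int_t^T\big(Y(s)b_s+X(s)G(s)\big)ds
\end{equation}
for every process
\[
X(t)=X(0)-\int_0^tb_s\,ds+\int_0^tu_s\,\delta B^H(s)
\]
with $X(0)\in\R$, $u_s=u(s,\eta(s))\in\mathcal V_T$, $b_s=b(s,\eta(s))$ and
$b\in C^{0,1}_{pol}$. (The arXiv text of \cite{MN} has a minus sign before the last
integral. This is a misprint: with it, \eqref{sf} fails for $f=0$ and
$Y=-X=\eta-\eta(0)$. The plus sign is the one used in the proof given there.)

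\begin{proposition}
The solution in Theorem \ref{main1} satisfies \eqref{sf}, and so belongs to
$\mathcal S_f$.
\end{proposition}

\begin{proof}
We use three standard facts \cite[Sections 1.3 and 5.2]{N}. The duality \eqref{dual}
extends to $F$ in the Sobolev space $\mathbb D^{1,2}$. The map
$\delta:\mathbb D^{1,2}(\HH)\to L^2(P)$ is continuous. For $u\in\mathbb D^{2,2}(\HH)$ one
has $\delta(u)\in\mathbb D^{1,2}$ and $D_\theta\delta(u)=u_\theta+\delta(D_\theta u)$.

The function $K(r,\theta)=\int_0^\theta\phi(r-\lambda)\sigma(\lambda)d\lambda$ is
continuous, and $K(s,s)=\hat\sigma(s)$. The facts above give
\begin{align*}
\mathbb D_rX(s)={}&\int_0^s\phi(r-\theta)u_\theta\,d\theta
-\int_0^sK(r,\theta)\,\partial_xb(\theta,\eta(\theta))\,d\theta\\
&+\int_0^sK(r,\theta)\,\partial_xu(\theta,\eta(\theta))\,\delta B^H(\theta),
\end{align*}
and show that this is continuous in $(r,s)$ with values in $L^2(P)$.

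Put $\Psi_n(r,s)=\E[e_n(r)X(s)]$ for $r,s\in(0,T]$, and $e_{-1}=0$. Proposition
\ref{linear} with data $e_n(T)$ and $0$ gives
$e_n(r)=e_n(T)-\delta(n\sigma e_{n-1}\one_{[r,T]})$. Also
$\mathbb D_se_n(r)=nK(s,r)e_{n-1}(r)$. By duality,
\[
\partial_r\Psi_n=n\sigma(r)\,\E[e_{n-1}(r)\mathbb D_rX(s)],\qquad
\partial_s\Psi_n=nK(s,r)\,\E[e_{n-1}(r)u_s]-\E[e_n(r)b_s].
\]
Both derivatives are continuous. Hence, for a.e.\ $s$,
\[
\frac d{ds}\big(y_n(s)\Psi_n(s,s)\big)
=\E\Big[n\sigma y_ne_{n-1}\Big(\mathbb D_sX(s)+\frac{\hat\sigma}{\sigma}u_s\Big)
-y_ne_nb_s-G_ne_nX(s)\Big].
\]
Integrate over $[t,T]$ and sum in $n$. The series for $Y$, $Z$ and $G$ converge in
$L^2([t,T]\times\Omega)$, and those for $Y(t)$ and $\xi$ converge in $L^2(P)$. The result
is \eqref{sf}.
\end{proof}

\end{document}
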